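\documentclass[a4paper]{article}
\usepackage[margin=24truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eu}{\mathsf{eu}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
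\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Automorphism Group of the Goldman--Turaev Lie Bialgebra\\ on a Closed Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine all continuous automorphisms of the completed Goldman Lie algebra, and of the completed Goldman--Turaev Lie bialgebra, of a closed surface of genus at least two. They are not assumed to come from the Hopf algebra, to be pro-unipotent or to preserve the filtration. The main step is to show that the outer derivations of the Lie algebra form a one-dimensional space.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification: 17B40, 17B62, 16G20, 53D30, 57K20.}

\section{Introduction}

Let $\pi$ be the fundamental group of a closed oriented surface $\Sigma$ of genus $g$. The operations of Goldman \cite{goldman} and Turaev \cite{turaev} make the space $|\K\pi|/\K1$ of free loops, modulo the constant loop, a Lie bialgebra. Alekseev--Kawazumi--Kuno--Naef \cite{akkn} solved a higher genus Kashiwara--Vergne problem, and it follows that the completion of this Lie bialgebra is isomorphic to its completed associated graded
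\[
\hat\g=|\hat T(H)_\omega|/\K1 .
\]
Here $H=H_1(\Sigma;\K)$, and $T(H)_\omega$ is the tensor algebra modulo the symplectic element $\omega$. Taniguchi \cite[Theorem 6.2]{taniguchi} described the ambiguity of the isomorphism. It is a pro-unipotent group $\mathrm{KRV}_{(g,0)}$, whose Lie algebra consists of the positive degree derivations of the Lie algebra $\hat L(H)_\omega$ of primitive elements whose divergence is killed by the reduced coproduct.

In these works, and in later ones such as \cite{taniguchi2}, isomorphisms are required from the outset to be induced by isomorphisms of Hopf algebras. For surfaces with boundary, \cite{akkn2} determines which Hopf algebra isomorphisms respect the bracket, again under this restriction. The Lie bialgebra does not obviously remember the product or the coproduct of $\K\pi$, so its own automorphism group is a different matter. For $g=1$ the cobracket vanishes and $\hat\g$ is the Lie algebra of formal Hamiltonian vector fields on the plane, whose automorphisms were found by Rudakov \cite{rudakov}. We know of no earlier result for $g\geq2$.

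In this paper we determine the whole group. Let $\mu\colon\GSp(H)\to\K^\times$ be the multiplier, let $\rho(G)$ be $\mu(G)^{-1}$ times the natural action of $G$ on $\hat\g$, and let $\tau$ be the reversal of cyclic words. We write $\delta$ for the cobracket and $\hat\g^{(\geq n)}$ for the part spanned by words of length at least $n$.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $g\geq 2$. The continuous automorphisms of the Lie algebra $\hat\g$ are exactly the maps
\[
\exp(\ad h)\circ\rho(G)\circ\tau^\nu,\qquad h\in\hat\g^{(\geq3)},\quad G\in\GSp(H),\quad \nu\in\{0,1\},
\]
and $(h,G,\nu)$ is unique. Such a map preserves the cobracket if and only if $\delta(h)=0$ and $\mu(G)^2=(-1)^\nu$. Hence, with $\hat{\mathfrak k}=\Ker(\delta)\cap\hat\g^{(\geq3)}$, the group of continuous automorphisms of the Lie bialgebra is
\[
\exp(\hat{\mathfrak k})\rtimes\{G\in\GSp(H):\mu(G)^4=1\}.
\]
\end{theorem*}

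Thus the Lie algebra does remember the product. Every continuous automorphism is filtered and, up to a scalar, comes from an automorphism or an anti-automorphism of the associative algebra. On the other hand, the Lie bialgebra does not remember the coproduct. Its pro-unipotent automorphism group $\exp(\hat{\mathfrak k})$ maps onto the group of formal symplectomorphisms tangent to the identity, and $\mathrm{KRV}_{(g,0)}$ lands in the kernel (Proposition \ref{prop:krv}).

The theorem rests on the following infinitesimal statement, in which $\eu$ acts by $n-2$ on words of length $n$.

\begin{theorem*}[Theorem \ref{thm:der}]
Let $g\geq2$. Every continuous derivation of $\hat\g$ is $c\,\eu+\ad h$ for unique $c\in\K$ and $h\in\hat\g$.
\end{theorem*}

The proof depends on the sign of the degree. In positive degree we use the observation of Ginzburg \cite{ginzburg} and Bocklandt--Le Bruyn \cite{blb} that necklaces act infinitesimally transitively on quiver varieties. As in Shapiro's lemma in Gelfand--Fuks theory, a cocycle can then be tested at a single point. In degree zero we use a current algebra contained in $\hat\g$. In negative degree we localise at a simple module of large dimension, where the genus effectively becomes large, and apply a stable theorem of Morita--Sakasai--Suzuki \cite{mss}.

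We do not compute $\Ker(\delta)$ degree by degree, and we do not address the conjecture on the reduced coproduct at the end of \cite{taniguchi}.\\

\noindent\textbf{Organisation of the paper.} Section \ref{sec:gt} fixes the notation, and Section \ref{sec:rep} collects what we need about representation varieties. Sections \ref{sec:pos}, \ref{sec:zero} and \ref{sec:neg} treat positive, zero and negative degree. The two theorems are deduced in Section \ref{sec:main}.\\

\noindent\textbf{Conventions.} We work over a field $\K$ of characteristic zero, and $g\geq2$ throughout. The results of Sections \ref{sec:pos}--\ref{sec:neg} and Lemma \ref{lem:cent} can be checked after a field extension, so in Sections \ref{sec:rep}--\ref{sec:neg} we take $\K$ algebraically closed. A superscript $(n)$ denotes the part of degree $n$. The graded Goldman bracket is written $\{\cdot,\cdot\}$.

\section{The Graded Goldman--Turaev Lie Bialgebra}\label{sec:gt}

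Fix a basis $(x_i,y_i)_{1\leq i\leq g}$ of $H$ with $\langle x_i,y_j\rangle=\delta_{ij}$ and $\langle x_i,x_j\rangle=\langle y_i,y_j\rangle=0$. Put
\[
\omega=\sum_i[x_i,y_i],\qquad A=T(H)/\langle\omega\rangle,\qquad |A|=A/[A,A],\qquad \g=|A|/\K1,\qquad\hat\g=\prod_{n\geq1}\g^{(n)}.
\]
The topology on $\hat\g$ is the product of the discrete ones. The image of a subspace $Z\subset A$ in $|A|$ is denoted by $|Z|$.

\begin{definition}
For $a=|u_1\cdots u_n|$ with $u_i\in H$, and with indices read cyclically, define a derivation $\sigma(a)$ of $T(H)$, a bracket and a cobracket by
\begin{gather*}
\sigma(a)(v)=\sum_i\langle u_i,v\rangle\,u_{i+1}\cdots u_{i-1}\quad(v\in H),\qquad \{a,|b|\}=|\sigma(a)(b)|,\\
\delta(a)=\sum_{i\neq j}\langle u_i,u_j\rangle\,|u_{i+1}\cdots u_{j-1}|\otimes|u_{j+1}\cdots u_{i-1}| .
\end{gather*}
\end{definition}

These are the necklace bracket \cite{kontsevich} and cobracket \cite{schedler}. We have $\sigma(a)(\omega)=0$. The bracket descends to $|A|$, and both operations descend to $\g$. Up to overall signs, this gives the associated graded of the Goldman--Turaev Lie bialgebra \cite{akkn,taniguchi}. In particular,
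\begin{equation}\label{eq:cocycle}
\delta\{a,b\}=a\cdot\delta(b)-b\cdot\delta(a).
\end{equation}

We identify the vector space $\g$ with $|A|^{(\geq1)}$. The brackets of $\g$ and $|A|$ then differ only on $\g^{(1)}\times\g^{(1)}=H\times H$. The map $\sigma$ identifies $\g^{(2)}=S^2H$ with $\mathfrak{sp}(H)$, and its adjoint action on $\g$ is the natural one.

The algebra $A$ is bigraded by the $x$-degree and the $y$-degree, and the bracket has bidegree $(-1,-1)$. The part of $y$-degree zero is the free algebra $F=\K\langle x_1,\dots,x_g\rangle$. For $f\in|F|$, the derivation $\sigma(f)$ kills $F$ and sends $y_i$ to the cyclic derivative $\partial_if\in F$.

\begin{lemma}\label{lem:surj}
For $0\neq v\in H$, the map $\ad v\colon\g^{(n+1)}\to\g^{(n)}$ is surjective.
\end{lemma}
\begin{proof}
Put $\partial=\sigma(v)$ and take $u\in H$ with $\partial u=1$. Every $b\in T(H)$ is the image under $\partial$ of the finite sum $\sum_{j\geq0}(-1)^ju^{j+1}\partial^j(b)/(j+1)!$.
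\end{proof}

An element $G\in\GSp(H)$ multiplies both $\langle\cdot,\cdot\rangle$ and $\omega$ by $\mu(G)$, so it acts on $A$. We put $\rho(G)=\mu(G)^{-1}G$ on $\g$. The anti-automorphism $\tau(u_1\cdots u_n)=u_n\cdots u_1$ sends $\omega$ to $-\omega$, so it also acts on $\g$.

\begin{lemma}\label{lem:obvious}
The maps $\rho(G)$ and $\tau$ are commuting automorphisms of the Lie algebra $\g$, and
\[
\delta\circ\rho(G)=\mu(G)^2\,\rho(G)^{\otimes2}\circ\delta,\qquad \delta\circ\tau=-\tau^{\otimes2}\circ\delta .
\]
Moreover, $\delta\neq0$ and $\tau\neq\id$.
\end{lemma}
\begin{proof}
The definitions give $\{Ga,Gb\}=\mu(G)G\{a,b\}$ and $\delta G=\mu(G)G^{\otimes2}\delta$. Reversal preserves the formula for the bracket and exchanges the two factors of the antisymmetric tensor $\delta(a)$. Finally, $\delta|x_1x_2y_1y_2|=x_2\wedge y_2-x_1\wedge y_1$ is non-zero, where $u\wedge v=u\otimes v-v\otimes u$. The formula for $\delta\circ\tau$ then excludes $\tau=\id$.
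\end{proof}

\begin{lemma}\label{lem:normal}
Let $D$ be a homogeneous derivation of $\g$ of degree $d$. After subtracting $\ad h$ for some $h\in\g^{(d+2)}$, it commutes with $\mathfrak{sp}(H)$. It is then zero if $d$ is odd, and has bidegree $(k,k)$ if $d=2k$.
\end{lemma}
\begin{proof}
The restriction of $D$ to $\g^{(2)}$ is a $1$-cocycle with values in the finite-dimensional module $\g^{(d+2)}$. By Whitehead's lemma we may assume that it vanishes. Then $D$ commutes with $\ad\sum_i|x_iy_i|$, which acts on the part of bidegree $(p,q)$ by $q-p$.
\end{proof}

\section{Representation Varieties}\label{sec:rep}

Let $R_N$ be the scheme of tuples $(X,Y)\in\Mat_N^g\times\Mat_N^g$ with $\sum_i[X_i,Y_i]=0$. Put $M_N=R_N/\!\!/\mathrm{GL}_N$, and let $U_N\subset M_N$ be the open set of simple $A$-modules. Each $a\in|A|$ defines a function $\tr a$ on $M_N$, whose value at a module $V$ is written $\tr_Va$. The following facts are known.

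\begin{theorem}\label{thm:rep}\
\begin{enumerate}[(1)]
\item $R_N$ is reduced and irreducible, and $M_N$ is normal.
\item $U_N$ is a smooth symplectic variety of dimension $2+(2g-2)N^2$, with tangent spaces $T_VU_N=\Ext_A^1(V,V)$. The simple points of $R_N$ form a principal $\mathrm{PGL}_N$-bundle over it. For the Poisson bracket we have $\{\tr a,\tr b\}=\tr\{a,b\}$.
\item The complement of $U_N$ in $M_N$ has codimension at least $2$.
\item The algebra map $\tr\colon\Sym(\g)\to\K[M_N]$ is surjective, and it is injective in degrees at most $N$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.2]{cb1} and \cite[Theorem 1.1]{cb2} for the quiver with one vertex and $g$ loops. The hypothesis of the former holds because $N\mapsto1+(g-1)N^2$ is strictly superadditive. For (2), see \cite{cb1,ginzburg,blb}. For (3), the complement is covered by the images of $M_a\times M_b$ with $a+b=N$, which have codimension at least $(4g-4)ab-2$. For (4), compare \cite{eg}. It holds for the free algebra by the fundamental theorems on matrix invariants \cite{procesi}. By complete reducibility and the description of matrix covariants in \cite{procesi}, the invariants in the ideal of $R_N$ form the ideal generated by the functions $\tr(\omega b)$ with $b\in T(H)$. Hence it also holds for $A$.

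We call $X\in\Mat_N^g$ \emph{generating} if $X_1,\dots,X_g$ generate the algebra $\Mat_N$. Counting tuples with an invariant subspace shows that the other tuples form a closed set of codimension at least $(g-1)(N-1)$. For generating $X$, the point $(X,0)\in R_N$ is a simple module, which we denote by $V_X$.

\begin{lemma}\label{lem:cent}\
\begin{enumerate}[(1)]
\item For every $m$, the centraliser of $\g^{(\geq m)}$ in $\g$ is zero.
\item If $a\in\g$ has $y$-degree $q\geq1$ and commutes with $|F|$, then $a=0$.
\item $(\g\otimes\g)^\g=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $m\geq2$ and that the centralising element $a$ is homogeneous. Let $N\geq2$, and let $\m$ be the annihilator of $V\in U_N$. The maximal ideals $\m$ and $A^{(\geq1)}$ are distinct, so $A=\m^2+A^{(\geq m)}$. Traces of elements of $\m^2$ have zero differential at $V$. Hence the differentials of $\tr b$ with $b\in\g^{(\geq m)}$ span $T_V^*U_N$. Therefore $\tr a$ is constant on $U_N$, and it vanishes by homogeneity. Now apply Theorem \ref{thm:rep}(4).

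(2) We may assume that $a$ is bihomogeneous. If $a=\sum c_iy_i$, use $\{|x_i^2|,a\}=2c_ix_i$. Otherwise $\{f,a\}=0$ holds in $|A|$ for all $f\in|F|$. Fix a generating $X$. Under the trace pairing, the vector space $\{Y:(X,Y)\in R_N\}$ is the annihilator of the tangent space to the orbit of $X$. The quotient map $\Mat_N^g\to\Mat_N^g/\!\!/\mathrm{GL}_N$ is a principal $\mathrm{PGL}_N$-bundle near $X$, and traces generate the invariants. So this vector space is spanned by the gradients $(\partial_if(X))_i$. The derivative of $\tr a(X,\cdot)$ along such a gradient is $\tr\{f,a\}=0$. Thus $\tr a(X,Y)=\tr a(X,0)=0$. As $R_N$ is reduced and irreducible, $\tr a=0$ for all $N$, and so $a=0$.

(3) This is \cite[Lemma 6.4]{taniguchi}, and the argument there reduces it to (1) as follows. Let $t\neq0$ be invariant, and let $t_i\in\g^{(i)}\otimes\g$ be its non-zero component with the largest $i$. For $b\in\g^{(n)}$ with $n\geq3$, the component of $b\cdot t$ in $\g^{(i+n-2)}\otimes\g$ is $(\ad b\otimes\id)(t_i)$. It vanishes for all such $b$, contradicting (1).
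\end{proof}

\section{Derivations of Positive Degree}\label{sec:pos}

\begin{proposition}\label{prop:pos}
Every homogeneous derivation $D$ of $\g$ of degree $d\geq1$ is inner.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:normal}, we may assume that $D$ has bidegree $(k,k)$ with $k\geq1$. Setting $D(1)=0$ makes $D$ a derivation of $|A|$, since all terms of the Leibniz rule have positive degree. Fix $N$. For $a\in|A|$, put $\xi_a=\{\tr a,\cdot\}$ and $c(a)=\tr Da$ on $U_N$. Then
\begin{equation}\label{eq:c}
[\xi_a,\xi_b]=\xi_{\{a,b\}},\qquad c(\{a,b\})=\xi_ac(b)-\xi_bc(a).
\end{equation}
The vector fields $\xi_a$ span every tangent space of $U_N$. All the functions $c(a)$ vanish at the points $V_X$, because $Da$ has positive $y$-degree.

We first show that $c(a)$ depends only on $\xi_a$, pointwise. Extend $\xi$ and $c$ linearly to $\mathcal O_{U_N}\otimes|A|$, and let $\mathcal K$ be the kernel of $\xi$. For a local section $s=\sum f_i\otimes a_i$ of $\mathcal K$ and $b\in|A|$, put
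\[
s'=\sum\big(\xi_b(f_i)\otimes a_i+f_i\otimes\{b,a_i\}\big).
\]
By \eqref{eq:c}, we have $\xi_{s'}=[\xi_b,\xi_s]=0$ and $c(s')=\xi_bc(s)-\xi_sc(b)=\xi_bc(s)$. So the ideal sheaf $c(\mathcal K)$ is stable under all vector fields. Its sections vanish at $V_X$, hence so do all their derivatives. Since $U_N$ is smooth and irreducible, $c(\mathcal K)=0$.

There is therefore a regular $1$-form $\alpha$ on $U_N$ with $\alpha(\xi_a)=c(a)$, and it is closed by \eqref{eq:c}. Let $\zeta$ be the vector field that scales all the matrices. For $a$ of degree $n$, we have $[\zeta,\xi_a]=(n-2)\xi_a$ and $\zeta c(a)=(n+d)c(a)$. Hence the Lie derivative of $\alpha$ along $\zeta$ is $(d+2)\alpha$. By Cartan's formula, $\alpha$ is the differential of the function $\alpha(\zeta)/(d+2)$, which is homogeneous of degree $d+2$. By Theorem \ref{thm:rep}(1) and (3), this function extends to $M_N$. By (4), it equals $\tr P_N$ for some $P_N\in\Sym(\g)$ of degree $d+2$. Thus
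\[
\{\tr a,\tr P_N\}=\tr Da\qquad(a\in\g).
\]

Let $a\in\g^{(n)}$ with $2\leq n\leq N-d$. Then $\ad a$ extends to a derivation of $\Sym(\g)$ that preserves the number of factors, and Theorem \ref{thm:rep}(4) gives $(\ad a)(P_N)=Da$ in $\Sym(\g)$. The linear part $p_N\in\g^{(d+2)}$ of $P_N$ therefore satisfies $\{a,p_N\}=Da$. Consequently, the sets
\[
\big\{p\in\g^{(d+2)}:\{a,p\}=Da\text{ for all }a\in\g^{(n)},\ 2\leq n\leq m\big\}\qquad(m\geq2)
\]
form a decreasing chain of non-empty affine subspaces of a finite-dimensional space. They have a common point $p$, and $D'=D+\ad p$ vanishes on $\g^{(\geq2)}$. For $v\in H$ and $b\in\g^{(\geq3)}$, we get $\{D'v,b\}=D'\{v,b\}=0$. So $D'v=0$ by Lemma \ref{lem:cent}(1).
\end{proof}

\section{Graded Automorphisms}\label{sec:zero}

The goal of this section is the following rigidity statement.

\begin{proposition}\label{prop:zero}
Let $\Phi$ be a graded automorphism of the Lie algebra $\g$ which is the identity on $H$. Then $\Phi=\id$ or $\Phi=\tau$.
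\end{proposition}

Since $\g^{(2)}$ acts faithfully on $H$, it is fixed by $\Phi$. Hence $\Phi$ commutes with $\Sp(H)$. In particular, it preserves the bidegree and the weight spaces, where $x_i$ and $y_i$ have weights $\varepsilon_i$ and $-\varepsilon_i$.

For $2\leq i,j\leq g$, define linear maps $e_{ij}\colon\K[s,t]\to\g$ by
\[
e_{ij}(s^at^b)=-|x_1^ax_ix_1^by_j| .
\]
This element acts on $F$ as the derivation $x_j\mapsto x_1^ax_ix_1^b$ that kills the other generators. The definition of the bracket gives
\begin{align}
\{e_{ij}(P),e_{kl}(Q)\}&=\delta_{jk}e_{il}(PQ)-\delta_{li}e_{kj}(PQ),\label{eq:current}\\
\{-|x_1^ny_1|,e_{ij}(P)\}&=e_{ij}\big((s^n\partial_s+t^n\partial_t)P\big).\label{eq:witt}
\end{align}
So, with $H'=\operatorname{Span}(x_2,\dots,x_g)$, we have a Lie algebra map $e\colon\mathfrak{gl}(H')\otimes\K[s,t]\to\g$.

For $m\geq1$, let $\mathcal M_m\subset|F|$ be spanned by the cyclic words with exactly $m$ letters different from $x_1$. It is a sum of weight spaces of the $\g^{(n)}$, so $\Phi$ preserves it. Send $|x_1^{a_1}u_1\cdots x_1^{a_m}u_m|$ to the cyclic average of $t_1^{a_1}\cdots t_m^{a_m}\,u_1\otimes\cdots\otimes u_m$. This identifies
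\[
\mathcal M_m=\big(\K[t_1,\dots,t_m]\otimes H'^{\otimes m}\big)^{\mathbb Z/m}.
\]
The element $e(Z\otimes P)$ acts on it as $\sum_{r\in\mathbb Z/m}P(t_r,t_{r+1})Z_r$, where $Z_r$ is $Z$ acting on the $r$-th tensor factor. Moreover, $\mathcal M_m$ is a torsion-free module over the ring $\Lambda_m$ of symmetric polynomials in $t_1,\dots,t_m$.

\begin{lemma}\label{lem:fixed}
$\Phi$ fixes $|v^n|$ for $v\in H$, and it fixes $e_{ij}(s^n+t^n)$. It is $\Lambda_m$-linear on $\mathcal M_m$.
\end{lemma}
\begin{proof}
The element $|x_1^n|$ spans its weight space in $\g^{(n)}$, and $\{y_1,|x_1^n|\}=-n|x_1^{n-1}|$ for $n\geq2$. By induction, it is fixed. By equivariance, every $|v^n|$ is fixed, and hence so are the polarisations of these elements. These include $|x_1^ny_1|$ and $e_{ij}(s+t)$. Now \eqref{eq:witt} shows that $e_{ij}(s^n+t^n)$ is fixed. Finally, $\sum_je_{jj}(s^n+t^n)$ acts on $\mathcal M_m$ as multiplication by $2\sum_rt_r^n$.
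\end{proof}

Put $\mathfrak l=\mathfrak{sl}(H')$ if $g\geq3$, and $\mathfrak l=\mathfrak{gl}(H')=\K$ if $g=2$. In both cases $H'$ is a non-trivial, absolutely irreducible $\mathfrak l$-module.

\begin{lemma}\label{lem:current}
Either $\Phi$ or $\tau\Phi$ fixes $e(\mathfrak l\otimes\K[s,t])$ pointwise.
\end{lemma}
\begin{proof}
\underline{Case of $g\geq3$}. Let $i\neq j$. The map $e_{ij}$ is injective, because killing the other basis vectors gives an algebra map $A\to\K\langle x_1,x_i,y_j\rangle$. It maps the polynomials of degree $n$ onto the weight space of weight $n\varepsilon_1+\varepsilon_i-\varepsilon_j$ in $\g^{(n+2)}$. Hence $\Phi e_{ij}(P)=e_{ij}(\varphi P)$ for a linear map $\varphi$, which is independent of $(i,j)$ by equivariance. By \eqref{eq:current},
\[
\{\{e_{23}(P),e_{32}(1)\},e_{23}(Q)\}=2e_{23}(PQ),
\]
so $\varphi$ is an algebra map. It fixes $s+t$ and $s^2+t^2$, so it is the identity or it exchanges $s$ and $t$. For $\tau$, the corresponding map is the exchange. The claim follows, as the $e_{ij}(P)$ with $i\neq j$ generate $e(\mathfrak l\otimes\K[s,t])$.

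\underline{Case of $g=2$}. Write $e=e_{22}$, and let $P$ be homogeneous of degree $n$. By weights, $\Phi e(P)=e(P')+c\,|x_1^{n+1}y_1|$ with $P'$ of degree $n$. Taking the bracket with $x_1$ gives $c=0$.

On $\mathcal M_3=\K[t_1,t_2,t_3]^{\mathbb Z/3}$, the element $e(P)$ acts as multiplication by
\[
\widetilde P=P(t_1,t_2)+P(t_2,t_3)+P(t_3,t_1).
\]
So $\Phi(\widetilde Pf)=\widetilde{P'}\,\Phi(f)$ for $f\in\mathcal M_3$. As $1=|x_2^3|$ is fixed, $\widetilde{P'}=\Phi(\widetilde P)$. For $P=s^2t-st^2$, the polynomial $W=\widetilde P$ is the Vandermonde determinant up to sign, and $\mathcal M_3=\Lambda_3\oplus\Lambda_3W$. We obtain $\Phi(W)^2=\Phi(W^2)=W^2$, hence $\Phi(W)=\pm W$. Since $\tau(W)=-W$, we may assume that $\Phi$ is the identity on $\mathcal M_3$.

Now for any $P$, the difference $Q=P'-P$ satisfies $\widetilde Q=0$. Putting $t_3=0$, and then $t_2=t_3=0$, we find $Q=Q(s,0)-Q(t,0)$. Thus $Q$ is a multiple of $s^n-t^n$. But $\omega=0$ in $A$, so
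\[
e(s^n-t^n)=-|x_1^n[x_2,y_2]|=|x_1^n[x_1,y_1]|=0 .
\]
Therefore $\Phi e(P)=e(P)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
By Lemma \ref{lem:current}, we may assume that $\Phi$ fixes $e(\mathfrak l\otimes\K[s,t])$. The fixed part $\mathcal M'$ of $\mathcal M_m$ is then stable under $\Lambda_m$ and $\mathfrak l\otimes\K[s,t]$, and it contains $|x_2^m|$.

Put $L=\K(t_1,\dots,t_m)$. By Galois theory, $L\otimes_{\Lambda_m}\K[t_1,\dots,t_m]$ is a product of copies of $L$ indexed by the permutations of the variables. Taking cyclic invariants gives
\[
L\otimes_{\Lambda_m}\mathcal M_m\cong\bigoplus_\gamma L\otimes H'^{\otimes m},
\]
where $\gamma=(\gamma_1,\dots,\gamma_m)$ runs over the cyclic orders of $\{1,\dots,m\}$. On the summand $\gamma$, the element $Z\otimes P$ acts as $\sum_rP(t_{\gamma_r},t_{\gamma_{r+1}})Z_r$.

The points $(t_a,t_b)\in L^2$ are distinct. By interpolation, $\mathfrak l\otimes L[s,t]$ therefore acts through a surjection onto $\prod_{(a,b)}\mathfrak l\otimes L$. The summand $\gamma$ is the outer tensor product of the standard modules of the $m$ factors indexed by the pairs $(\gamma_r,\gamma_{r+1})$. These pairs determine $\gamma$, so the summands are irreducible and pairwise non-isomorphic. The vector $|x_2^m|$ has a non-zero component in each of them, so it generates the sum. Hence $\mathcal M_m/\mathcal M'$ is a torsion $\Lambda_m$-module. It embeds in $\mathcal M_m$ via $\Phi-\id$, so it is zero.

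Together with Lemma \ref{lem:fixed}, this shows that $\Phi$ fixes all elements of $y$-degree zero. Let $a$ have $y$-degree $q\geq1$, and assume that $\Phi$ is the identity in $y$-degree $q-1$. For $f\in|F|$, we have $\{f,\Phi a-a\}=\Phi\{f,a\}-\{f,a\}=0$. So $\Phi a=a$ by Lemma \ref{lem:cent}(2).
\end{proof}

\begin{corollary}\label{cor:zero}
Every derivation of $\g$ of degree zero lies in $\K\,\eu+\ad\g^{(2)}$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:normal} and Schur's lemma, we may assume that the derivation $D$ vanishes on $H$. Proposition \ref{prop:zero}, applied over the field $\K(\!(t)\!)$, shows that $\exp(tD)$ is $\id$ or $\tau$. Neither depends on $t$, so $D=0$.
\end{proof}

\section{Derivations of Negative Degree}\label{sec:neg}

\begin{proposition}\label{prop:neg}
A derivation $D$ of $\g$ of bidegree $(-k,-k)$ with $k\geq1$ is zero.
\end{proposition}

We use the following theorem on the necklace bracket of a free algebra.

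\begin{theorem}[Morita--Sakasai--Suzuki {\cite[Theorems 1.1(iii) and 1.2(ii)]{mss}}]\label{thm:mss}
Let $r\geq2$. If the dimension of a symplectic vector space $E$ is sufficiently large in terms of $r$, then
\[
|T(E)|^{(r)}=\sum_{i+j=r+2,\ i,j\geq2}\big\{|T(E)|^{(i)},|T(E)|^{(j)}\big\}.
\]
\end{theorem}

In their formulation, the Lie algebra $|T(E)|^{(\geq3)}$ is generated, in a stable range, by $S^3E\oplus\wedge^3E$ in length $3$ and a copy of $\wedge^2E/\K$ in length $4$. These modules and $|T(E)|^{(2)}=\mathfrak{sp}(E)$ have no trivial summand, so they are spanned by brackets with $\mathfrak{sp}(E)$.

Fix $N\geq3$ so large that Theorem \ref{thm:mss} applies with $r=2k$ and $\dim E=\dim U_N$. Fix a generating $X\in\Mat_N^g$ such that $X_1$ has distinct eigenvalues, and put $V=V_X$. Let $I\subset F$ and $\m\subset A$ be the annihilators of $V$, so that $\m$ is generated by $I$ and the $y_i$. We set
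\[
\mathcal S=\{f\in|F|:\partial_if\in I\text{ for all }i\},\qquad B=A^{(\geq2k+2)},\qquad\phi=\tr_V\circ\, D,
\]
where $D(1)=0$. Note that $|I^2|\subset\mathcal S$, and that $\phi$ is supported in $y$-degree $k$.

For $a\in|A|$ and $b\in|B|$, the Leibniz rule for $D\{a,b\}$ holds in $|A|$, since its terms have positive degree. If $a\in\mathcal S$ or $a\in|\m^2|$, then $\sigma$ of a suitable lift of $a$ maps $A$ into $\m$, and so $\tr_V\{a,\cdot\}=0$. Also, $D$ kills $|F|$. Hence
\begin{align}
\phi\{f,b\}&=0\qquad\text{for }f\in\mathcal S,\ b\in|B|,\label{eq:S}\\
\phi\{a,b\}&=0\qquad\text{for }a,b\in|B|\cap|\m^2|.\label{eq:char}
\end{align}
The next two lemmas show that $\phi$ depends only on a finite jet at $V$.

\begin{lemma}\label{lem:jac}
There are $f_1,\dots,f_\ell\in\mathcal S$ whose cyclic derivatives generate the ideal $I$.
\end{lemma}
\begin{proof}
Since $I$ has finite codimension in $F$, it is finitely generated. So it suffices to show that $I$ equals the ideal $J$ generated by all $\partial_if$ with $f\in\mathcal S$.

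Let $p$ be the characteristic polynomial of $X_1$. Taking $f=|q(x_1)|$ with $q'=p$ gives $p(x_1)\in J$. Thus $x_1$ has spectral idempotents $e_\lambda$ in $F/J$, one for each eigenvalue $\lambda$. For $b\in I$, we have $|p(x_1)b|\in\mathcal S$, and in $F/J$
\[
0=\partial_1|p(x_1)b|=\sum_\lambda p'(\lambda)\,e_\lambda be_\lambda .
\]
Hence $e_\lambda(I/J)e_\lambda=0$ for all $\lambda$.

Now let $b\in e_\lambda(I/J)e_{\lambda'}$. As $F/I=\Mat_N$, there are $u\in e_{\lambda'}(F/J)e_\lambda$ and $u'\in e_\lambda(F/J)e_{\lambda'}$ with $uu'-e_{\lambda'}\in e_{\lambda'}(I/J)e_{\lambda'}=0$. Then $b=(bu)u'=0$, because $bu\in e_\lambda(I/J)e_\lambda$.
\end{proof}

\begin{lemma}\label{lem:local}
With $R=k+\ell k+1$, the functional $\phi$ vanishes on $|B\m^R|$.
\end{lemma}
\begin{proof}
The part of $|B\m^R|$ of $y$-degree $k$ is spanned by cyclic products of letters $x_i,y_i$ and elements $\partial_if_j$, in which there are at least $2k+2$ letters, exactly $k$ of them of the form $y_i$, and at least $\ell k+1$ factors $\partial_if_j$. In such a product, $k+1$ of the latter factors belong to the same $f=f_j$. Expanding the others, we may assume that the product is the image of a cyclic word $w$ in letters $x_i,y_i,z_i$ under
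\[
\psi\colon\K\langle x_i,y_i,z_i\rangle\to A,\qquad x_i\mapsto x_i,\quad y_i\mapsto y_i,\quad z_i\mapsto\partial_if,
\]
where $w$ has $y$-degree $k$, $z$-degree $k+1$ and $x$-degree at least $k+2$.

The derivations $\mathsf e\colon y_i\mapsto z_i$ and $\mathsf f\colon z_i\mapsto y_i$, each killing the other letters, generate an action of $\mathfrak{sl}_2$ on the cyclic words of a given length and $x$-degree. The word $w$ has weight $1$. So $w=\mathsf e(w')$, where $w'$ has the same $x$-degree and has $y$-degree $k+1$. In particular, $\psi(w')\in|B|$. Since $\psi\circ\mathsf e=\sigma(f)\circ\psi$, we obtain $\psi(w)=\{f,\psi(w')\}$, which $\phi$ kills by \eqref{eq:S}.
\end{proof}

The jets at $V$ are described by a necklace Lie algebra of large genus. This is an infinitesimal form of the local description of quiver varieties in \cite[Section 4]{cb2}.

\begin{lemma}\label{lem:cone}
There is a symplectic space $E$ of dimension $\dim U_N$, with a Lagrangian splitting $E=E_0\oplus E_1$, and there are surjections
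\[
\varpi\colon|T(E)|^{(r)}\to|\m^r|/|\m^{r+1}|\qquad(r\geq2)
\]
compatible with the brackets. A word with $q$ letters from $E_1$ and the others from $E_0$ is mapped to $y$-degree $q$.
\end{lemma}
\begin{proof}
Take $e\in F$ acting on $V$ as an idempotent of rank one, and put $E=e(\m/\m^2)e$. The algebra $\bigoplus_r\m^r/\m^{r+1}$ is the algebra of $N\times N$ matrices over its corner at $e$, and this corner is generated by $E$. Passing to trace spaces gives the surjections $\varpi$.

Since $A/\m=\End V$ is separable, $\Ext^1_A(V,V)$ is the space of bimodule maps $\m/\m^2\to\End V$, which is $E^*$. Thus $z\mapsto d\tr z$ identifies $E$ with $T^*_VU_N$, and
\[
\beta(z,z')=\tr_V\{|z|,|z'|\}
\]
is a symplectic form on $E$. The space $E$ lies in $y$-degrees $0$ and $1$. Let $E_0$ and $E_1$ be the two parts. They are isotropic, since $\beta$ vanishes unless the $y$-degrees add up to $1$.

It remains to compare the brackets. Define a bilinear map $\kappa=\kappa'\otimes\kappa''$ on $T(H)$, with the sum suppressed in this notation, by
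\[
\kappa(u_1\cdots u_p,\,v_1\cdots v_q)=\sum_{a,b}\langle u_a,v_b\rangle\;u_1\cdots u_{a-1}v_{b+1}\cdots v_q\otimes v_1\cdots v_{b-1}u_{a+1}\cdots u_p .
\]
For any elements $z_i,z'_j\in T(H)$, we have
\begin{equation}\label{eq:double}
\{|z_1\cdots z_r|,|z'_1\cdots z'_{r'}|\}=\sum_{i,j}\big|z_{i+1}\cdots z_{i-1}\,\kappa'(z_i,z'_j)\,z'_{j+1}\cdots z'_{j-1}\,\kappa''(z_i,z'_j)\big| .
\end{equation}
Represent elements of $E$ in the form $z=ez_0e$, where $z_0\in T(H)$ acts by zero on $V$. In $\kappa(z,z')$, a term that uses a letter of one of the outer factors $e$ contains $z_0$ or $z_0'$, so it acts by zero. In the remaining terms, both tensor factors begin and end with $e$. Hence the image of $\kappa(z,z')$ in $(\End V)^{\otimes2}$ is a multiple of $e\otimes e$. The case $r=r'=1$ of \eqref{eq:double} shows that the multiple is $\beta(z,z')$. So for $r,r'\geq2$, formula \eqref{eq:double} reduces modulo $|\m^{r+r'-1}|$ to the necklace bracket of $(E,\beta)$.
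\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:neg}]
The ideals $B$ and $\m^R$ are comaximal. Therefore $|B\cap\m^R|=|B\m^R|$, and the Chinese remainder theorem gives $|B|/|B\m^R|\cong|A|/|\m^R|$. By Lemma \ref{lem:local}, there is a unique functional $\bar\phi$ on $|A|$ that vanishes on $|\m^R|$ and agrees with $\phi$ on $|B|$. It is supported in $y$-degree $k$. Elements of $|\m^2|$ can be represented in $|B|$ modulo $|\m^R|$, and $\{|\m^2|,|\m^R|\}\subset|\m^R|$. So \eqref{eq:char} shows that $\bar\phi$ vanishes on $\{|\m^2|,|\m^2|\}$.

We claim that $\bar\phi(|\m^2|)=0$. If not, take the largest $r\geq2$ with $\bar\phi(|\m^r|)\neq0$. Then $\bar\phi\circ\varpi$ is a non-zero functional on $|T(E)|^{(r)}$ that kills all the brackets in Theorem \ref{thm:mss}. In particular, it is invariant under the element of $\mathfrak{sp}(E)$ acting by $-1$ on $E_0$ and by $1$ on $E_1$. It is supported on words with $k$ letters from $E_1$, so $r=2k$. This contradicts the choice of $N$, and the claim follows.

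Next we show that $D$ vanishes in $y$-degree $k$ on all sufficiently long words. Note that $Da\in|F|$ for such an element $a$, so by Theorem \ref{thm:rep}(4) it suffices to show $\tr_{V_X}Da=0$ for generic $X$ and all large $N$.

\underline{Case of $k\geq2$}. An element $a\in|B|$ of $y$-degree $k$ lies in $|\m^2|$. Hence $\tr_VDa=\bar\phi(a)=0$.

\underline{Case of $k=1$}. If $w\in F^{(\geq4)}\cap I$, then $|wy_i|\in|B|\cap|\m^2|$, so $\phi|wy_i|=0$. The evaluation map $F^{(\geq4)}\to\Mat_N$ is onto for every generating tuple. So there is a unique matrix $C_i(X)$ with
\[
\tr_{V_X}D|wy_i|=\tr\big(w(X)C_i(X)\big)\qquad(w\in F^{(\geq4)}).
\]
Near any generating tuple, we can solve for $C_i$ using $N^2$ monomials whose values form a basis of $\Mat_N$. Thus $C_i$ extends to a regular map on the set of all generating tuples, and it is homogeneous of degree $-1$. The complement of this set has codimension at least $2$, so $C_i$ is a polynomial map. Hence $C_i=0$.

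Finally, $Dy_1=0$ for degree reasons, so $D$ commutes with $\ad y_1$. This map preserves the $y$-degree and is surjective by Lemma \ref{lem:surj}. Therefore $D$ vanishes in $y$-degree $k$ on words of all lengths. It trivially vanishes in lower $y$-degrees. If $a$ has $y$-degree $q>k$, induction on $q$ gives $\{f,Da\}=D\{f,a\}=0$ for all $f\in|F|$. So $Da=0$ by Lemma \ref{lem:cent}(2).
\end{proof}

\section{The Automorphism Group}\label{sec:main}

We return to an arbitrary field $\K$ of characteristic zero.

\begin{theorem}\label{thm:der}
Every continuous derivation of $\hat\g$ is $c\,\eu+\ad h$ for unique $c\in\K$ and $h\in\hat\g$.
\end{theorem}
\begin{proof}
The homogeneous components $D_d$, $d\in\mathbb Z$, of a derivation $D$ are derivations of $\g$. By Proposition \ref{prop:pos}, Corollary \ref{cor:zero}, Lemma \ref{lem:normal} and Proposition \ref{prop:neg}, we have $D_d\in\ad\g^{(d+2)}$ for $d\neq0$, and $D_0\in\K\,\eu+\ad\g^{(2)}$. This gives the formula on $\g$, and hence on $\hat\g$ by continuity. The trace of $D_0$ on $H$ determines $c$. Then $h$ is determined by Lemma \ref{lem:cent}(1).
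\end{proof}

We can now prove the main theorem. Recall that $\hat{\mathfrak k}=\Ker(\delta)\cap\hat\g^{(\geq3)}$, which is a Lie subalgebra by \eqref{eq:cocycle}.

\begin{theorem}\label{thm:main}
The continuous automorphisms of the Lie algebra $\hat\g$ are exactly the maps
\[
\exp(\ad h)\circ\rho(G)\circ\tau^\nu,\qquad h\in\hat\g^{(\geq3)},\quad G\in\GSp(H),\quad\nu\in\{0,1\},
\]
and $(h,G,\nu)$ is unique. Such a map preserves $\delta$ if and only if $h\in\hat{\mathfrak k}$ and $\mu(G)^2=(-1)^\nu$. Consequently, the groups of continuous automorphisms are
\begin{align*}
\Aut(\hat\g,\{\cdot,\cdot\})&\cong\exp(\hat\g^{(\geq3)})\rtimes(\GSp(H)\times\mathbb Z/2),\\
\Aut(\hat\g,\{\cdot,\cdot\},\delta)&\cong\exp(\hat{\mathfrak k})\rtimes\{G\in\GSp(H):\mu(G)^4=1\}.
\end{align*}
\end{theorem}

We first show that the filtration is intrinsic.

\begin{lemma}\label{lem:filt}
A continuous automorphism $\Phi$ of the Lie algebra $\hat\g$ maps each $\hat\g^{(\geq n)}$ onto itself.
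\end{lemma}
\begin{proof}
The inverse of $\Phi$ is continuous, as one sees by passing to the continuous dual. Suppose that a subalgebra contains $\hat\g^{(\geq n)}$ for some $n\geq2$, together with an element whose component in $H$ is non-zero. By Lemma \ref{lem:surj}, it contains $\hat\g^{(\geq n-1)}$, and by induction it is all of $\hat\g$. Thus $\hat\g^{(\geq2)}$ is the largest proper open subalgebra, and $\Phi$ preserves it.

By Theorem \ref{thm:der}, we can write $\eu'=\Phi\circ\eu\circ\Phi^{-1}$ as $c\,\eu+\ad h$. This derivation preserves $\hat\g^{(\geq2)}$, so $h$ has no component of degree $1$. It acts on $\hat\g/\hat\g^{(\geq2)}=H$ as $-\id$. Elements of $\mathfrak{sp}(H)$ are traceless, so $c=1$ and $h\in\hat\g^{(\geq3)}$. Hence $\eu'$ preserves the filtration and acts on its $j$-th graded piece by $j-2$. It follows that $\hat\g^{(\geq n)}$ is the image of $\prod_{j=1}^{n-1}(\eu'-j+2)$. It is also the image of the same polynomial in $\eu$, which proves the lemma.
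\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi$ be a continuous automorphism. By Lemma \ref{lem:filt}, it has an associated graded automorphism $\gr\Phi$. The restriction $G'$ of $\gr\Phi$ to $H$ normalises $\mathfrak{sp}(H)$. It therefore preserves the line of invariant bilinear forms, so $G'\in\GSp(H)$. The element $G=\mu(G')^{-1}G'$ is the unique one with $\rho(G)|_H=G'$. By Proposition \ref{prop:zero}, $\gr\Phi=\rho(G)\tau^\nu$, and $\nu$ is unique since $\tau\neq\id$.

The logarithm of $\Phi\circ(\gr\Phi)^{-1}$ is a continuous derivation that raises the filtration. By Theorem \ref{thm:der}, it is $\ad h$ for a unique $h\in\hat\g^{(\geq3)}$. Conversely, all the maps in the statement are continuous automorphisms.

Since $\delta$ is homogeneous, $\Phi$ preserves it if and only if both $\gr\Phi$ and $\exp(\ad h)$ do. By Lemma \ref{lem:obvious}, the first condition is $\mu(G)^2=(-1)^\nu$. The second says that $\delta\{h,b\}=h\cdot\delta(b)$ for all $b$. By \eqref{eq:cocycle}, this means that $\delta(h)$ is $\g$-invariant. By Lemma \ref{lem:cent}(3), it is equivalent to $\delta(h)=0$.
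\end{proof}

To return to the surface, fix a filtered Hopf algebra isomorphism $\theta\colon\widehat{\K\pi}\to\hat T(H)_\omega$ with $\gr\theta=\id$ that induces an isomorphism of Lie bialgebras $|\widehat{\K\pi}|/\K1\to\hat\g$. It exists by \cite{akkn}; see \cite[Theorem 6.1]{taniguchi}.

\begin{corollary}
Every continuous automorphism of the completed Goldman Lie algebra $|\widehat{\K\pi}|/\K1$ is a scalar multiple of one induced by an automorphism or an anti-automorphism of the algebra $\widehat{\K\pi}$. The filtered Lie bialgebra isomorphisms $|\widehat{\K\pi}|/\K1\to\hat\g$ with associated graded $\id$ form a torsor over $\exp(\hat{\mathfrak k})$, and each of them is induced by an algebra isomorphism $\widehat{\K\pi}\to\hat T(H)_\omega$.
\end{corollary}
\begin{proof}
If $\tilde h\in|\hat T(H)|^{(\geq3)}$ lifts $h$, then $\exp\sigma(\tilde h)$ fixes $\omega$. It descends to an algebra automorphism of $\hat T(H)_\omega$ that induces $\exp(\ad h)$. Now transport Theorem \ref{thm:main} by $\theta$.
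\end{proof}

We end by comparing $\exp(\hat{\mathfrak k})$ with the group $\mathrm{KRV}_{(g,0)}$ of \cite{taniguchi}, which maps to it through its action on $\hat\g$. Give $\hat S(H)$ its standard Poisson bracket. Then $\exp(\hat S(H)^{(\geq3)})$ is the group of formal symplectomorphisms tangent to the identity.

\begin{proposition}\label{prop:krv}
Abelianisation induces a surjection $\exp(\hat{\mathfrak k})\to\exp(\hat S(H)^{(\geq3)})$ whose kernel contains the image of $\mathrm{KRV}_{(g,0)}$. In particular, for every $n\geq3$ and $0\neq v\in H$, the Lie bialgebra automorphism $\exp(\ad|v^n|)$ does not come from $\mathrm{KRV}_{(g,0)}$.
\end{proposition}
\begin{proof}
The algebra map $A\to S(H)$ induces a Lie algebra map $\hat\g\to\hat S(H)/\K$. We have $\delta|v^n|=0$, and the powers $v^n$ span $S^nH$. Hence $\hat{\mathfrak k}$ maps onto $\hat S(H)^{(\geq3)}$. An element of $\mathrm{KRV}_{(g,0)}$ is an automorphism of $\hat L(H)_\omega$ that acts trivially on its abelianisation $H$, so it acts trivially on $\hat S(H)$.
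\end{proof}

\begin{remark}
The positive degree derivations of $\hat L(H)$ that kill $\omega$ are the $\sigma(h)$ with $h\in|H\hat L(H)|^{(\geq3)}$ \cite{kontsevich}. Every positive degree derivation of $\hat L(H)_\omega$ lifts to one of these, by the proof of \cite[Lemma 6.5]{taniguchi}. So the image of $\mathrm{KRV}_{(g,0)}$ is $\exp(\hat{\mathfrak k}\cap|H\hat L(H)_\omega|)$. The divergence condition of \cite{taniguchi} is the equation $\delta(h)=0$ restricted to this subspace.
\end{remark}

\end{document}
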